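\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\clip}{clip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Pointwise Characterization of\\ Quantile Total Variation Denoising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantile total variation denoising (TVD) can have many solutions. \citet{GC} showed that their values at a given location fill an interval whose endpoints are a maxmin and a minmax of local order statistics. They also showed that the solutions form a lattice and do not cross as the quantile level varies.

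We give a short proof of this theorem in full. Minimizing the objective over all coordinates but one leaves a convex function of one variable. Its slope obeys the clipping recursion known from dynamic programming for the fused lasso. We observe that a maxmin over nested intervals obeys the same recursion, so the two are equal by induction on the sample size. Both endpoint formulas and the non-crossing property are then read off from the sign of the slope. The proof uses no dual variables, level sets or perturbations of a solution, and the non-unique case needs no separate treatment.
\end{abstract}

\section{Introduction}

\subsection{Pointwise Formulas for Quantile Total Variation Denoising}

This article concerns the estimator that combines the quantile loss of \citet{KB} with the total variation penalty of \citet{ROF}. For data $y\in\R^n$, a quantile level $\tau\in(0,1)$ and a tuning parameter $\lambda\ge0$, the quantile TVD solution set is
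\begin{equation}\label{eq:objective}
\cS^\tau:=\argmin_{\theta\in\R^n}F^\tau(\theta),\qquad
F^\tau(\theta):=\sum_{j=1}^n\rho_\tau(y_j-\theta_j)+\lambda\sum_{j=1}^{n-1}|\theta_{j+1}-\theta_j|,
\end{equation}
where $\rho_\tau(r)=\max\{\tau r,(\tau-1)r\}$.

For the squared loss, \citet{C} expressed each fitted value as a minmax of corrected local averages. \citet{GC} found the quantile counterpart, which is the theorem we reprove. Its statement needs some notation. Write $[a:b]=\{a,\dots,b\}$ and $[n]=[1:n]$. Once a location $i$ is fixed, a maximum or minimum over $J$ runs over the discrete intervals with $i\in J\subseteq[n]$, and one over $I$ runs over the discrete intervals with $i\in I\subseteq J$.

\begin{definition}\label{def:order}
For an interval $I$, let $y_{I,(1)}\le\dots\le y_{I,(|I|)}$ be the sorted values of $(y_j)_{j\in I}$. Set $y_{I,(k)}=-\infty$ for integers $k\le0$ and $y_{I,(k)}=+\infty$ for integers $k>|I|$.
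\end{definition}

\begin{theorem}[\citealp{GC}]\label{thm:main}
Let $y\in\R^n$, $\lambda\ge0$ and $\tau\in(0,1)$.
\begin{enumerate}
\item[(1)] (Exact Pointwise Characterization) For each $i\in[n]$, the set $\cS_i^\tau:=\{\theta_i:\theta\in\cS^\tau\}$ is the compact interval $[L_i^\tau,U_i^\tau]$, where
\[
L_i^\tau:=\max_J\min_I\,y_{I,(\lceil l^\tau_{I,J}\rceil)},\qquad
U_i^\tau:=\min_J\max_I\,y_{I,(\lfloor u^\tau_{I,J}\rfloor+1)},
\]
and $l^\tau_{I,J}$, $u^\tau_{I,J}$ are given in Definition~\ref{def:C}.
\item[(2)] (Lattice Property) If $\theta,\eta\in\cS^\tau$, then their coordinatewise maximum $\theta\vee\eta$ and minimum $\theta\wedge\eta$ lie in $\cS^\tau$. The vectors $(U_i^\tau)_{i\in[n]}$ and $(L_i^\tau)_{i\in[n]}$ also lie in $\cS^\tau$.
\item[(3)] (Non-Crossing Property) If $0<\tau_1<\tau_2<1$, $\theta\in\cS^{\tau_1}$ and $\eta\in\cS^{\tau_2}$, then $\theta_i\le\eta_i$ for all $i\in[n]$.
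\end{enumerate}
\end{theorem}

\begin{definition}\label{def:C}
For intervals $I\subseteq J=[j_1:j_2]$, put
\[
u^\tau_{I,J}:=\tau|I|-2\lambda C_{I,J},\qquad l^\tau_{I,J}:=\tau|I|+2\lambda C_{I,J},
\]
where $C_{I,J}$ is read from the following table.
\begin{center}
\begin{tabular}{lcccc}
\toprule
&\multicolumn{4}{c}{Endpoints of $J$ that lie in $I$}\\
& neither & only $j_1$ & only $j_2$ & both\\
\midrule
$j_1>1,\ j_2<n$ & $1$ & $0$ & $0$ & $-1$\\
$j_1=1,\ j_2<n$ & $1$ & $1/2$ & $0$ & $-1/2$\\
$j_1>1,\ j_2=n$ & $1$ & $0$ & $1/2$ & $-1/2$\\
$j_1=1,\ j_2=n$ & $1$ & $1/2$ & $1/2$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
\end{definition}

Each entry of the table is a sum of one contribution from each end of $I$. The left end gives $1/2$ if $j_1\notin I$. If $j_1\in I$, it gives $-1/2$ when $j_1>1$ and $0$ when $j_1=1$. The right end behaves symmetrically. Thus, calling a point of $[n]\setminus I$ adjacent to $I$ a \emph{neighbor} of $I$, we have
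\begin{equation}\label{eq:count}
2C_{I,J}=\#\{\text{neighbors of $I$ in $J$}\}-\#\{\text{neighbors of $I$ outside $J$}\}.
\end{equation}
This reading of the constants is due to \citet{CG}.

The original proof of part (1) starts from a solution and its dual variables. Two case analyses bound the dual variables at the ends of suitable maximal intervals. The resulting bounds differ by one order statistic when $u^\tau_{I,J}$ is an integer, and the gap is closed by perturbing an extremal solution. This takes two more case analyses, and a second perturbation excludes ranks that are too large. Part (3) is proved separately, by submodularity.

\citet{CG} later extended the characterization and the lattice property to graphs and general convex losses, with \eqref{eq:count} in place of the table. Our comparison is with the proof outlined in their introduction for the squared loss. It chooses $I$ and $J$ from the level sets of the solution, obtains a flow from the optimality conditions, and bounds that flow across the boundary of $I$, once for each of two inequalities. For the quantile loss, an argument that starts from a solution must also distinguish the extremal solutions from the others.

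\subsection{The Slope of the Profiled Objective}

We avoid these steps by never examining a solution. We work instead with the \emph{profile} of the objective at location $i$,
\[
P^\tau(t):=\min\{F^\tau(\theta):\theta\in\R^n,\ \theta_i=t\},\qquad t\in\R,
\]
whose set of minimizers is $\cS_i^\tau$. Its slope can be computed exactly. Throughout, a prime denotes the \emph{right} derivative, and $N_I(t):=\#\{j\in I:y_j\le t\}$.

\begin{proposition}[Slope identity]\label{prop:slope}
For every location $i\in[n]$ and every $t\in\R$,
\begin{equation}\label{eq:slope}
(P^\tau)'(t)=\max_J\min_I\,\{N_I(t)-u^\tau_{I,J}\}=\min_J\max_I\,\{N_I(t)-l^\tau_{I,J}\}.
\end{equation}
\end{proposition}

The reason is that all three expressions are built by repeated use of the map
\begin{equation}\label{eq:clip}
\clip(v):=\max\{-\lambda,\min\{\lambda,v\}\}=\min\{\lambda,\max\{-\lambda,v\}\}.
\end{equation}
For the slope this is known. It underlies the dynamic programming algorithm of \citet{J}, which \citet[Section~4]{KPR} extended to nonsmooth losses and to trees. For the maxmin, imagine growing $I$ and $J$ outward from $i$. At each step $J$ may stop, which contributes $-\lambda$. If it continues, $I$ may stop, which contributes $+\lambda$. If both continue, the same problem recurs on a shorter chain. Since $J$ maximizes and $I$ minimizes, the value of the shorter problem gets clipped.

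Our contribution is to match these two recursions and to deduce Theorem~\ref{thm:main} from the result. The endpoint $L_i^\tau$ is the first $t$ at which the slope is nonnegative, and $U_i^\tau$ is the first $t$ at which it is positive. This accounts for the two roundings $\lceil\cdot\rceil$ and $\lfloor\cdot\rfloor+1$. Solutions do not cross because the slope is strictly decreasing in $\tau$.

\subsection{Outline of the Paper}

Section~\ref{sec:proof} proves Proposition~\ref{prop:slope} and the three parts of Theorem~\ref{thm:main}. Section~\ref{sec:summary} summarizes the argument and notes its scope.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof Outline}

We omit the superscript $\tau$ until part (3). The argument runs as follows.
\begin{enumerate}
\item Deleting the location $i$ splits the chain into at most two shorter chains. The profile and the maxmin split accordingly, which gives \eqref{eq:slope} by induction.
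\item The sign of \eqref{eq:slope} gives part (1), and its monotonicity in $\tau$ gives part (3).
\item Part (2) follows from an inequality for a single term of the penalty.
\end{enumerate}
We use one textbook fact: the right derivative of a convex function $h:\R\to\R$ is nondecreasing and right-continuous, and $h(t)-h(s)=\int_s^th'(r)\,dr$ \citep[Theorem~24.1 and Corollary~24.2.1]{R}.

\subsection{Proof of Part (1)}

Fix $i\in[n]$. There are three steps.
\begin{description}
\item[Step 1:] $P$ is convex, and $\cS_i=\argmin P$ is a nonempty compact interval $[a,b]$.
\item[Step 2:] The slope identity \eqref{eq:slope} holds.
\item[Step 3:] $a=L_i$ and $b=U_i$.
\end{description}

\begin{proof}[Proof of Step 1]
The objective is continuous and convex, and $F(\theta)\ge\min\{\tau,1-\tau\}\,\|y-\theta\|_1$. Hence the minimum defining $P(t)$ is attained, and $P(t)\to\infty$ as $|t|\to\infty$. As a partial minimum of a convex function, $P$ is convex. Its minimizers therefore form a nonempty compact interval. By the definition of $P$, they are the $i$-th coordinates of the minimizers of $F$.
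\end{proof}

\begin{proof}[Proof of Step 2]
We first prove the clipping rule of \citet{J} and \citet{KPR}.

\begin{lemma}\label{lem:clip}
If $h:\R\to\R$ is convex and has a minimizer, then $t\mapsto\min_s\{h(s)+\lambda|t-s|\}$ has right derivative $\clip(h'(t))$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:clip}]
Let $m$ minimize $h$, and put $g(t):=h(m)+\int_m^t\clip(h'(r))\,dr$. Then $g'=\clip(h')$. Also $g\le h$, because $h'\le0$ to the left of $m$ and $h'\ge0$ to the right. So for all $s$ and $t$,
\[
g(t)\le g(s)+\lambda|t-s|\le h(s)+\lambda|t-s|.
\]
Since $h'$ is monotone, the closed segment from $m$ to $t$ contains a point $s$ such that $|h'|\le\lambda$ strictly between $m$ and $s$, and $|h'|\ge\lambda$ strictly between $s$ and $t$. For this $s$ both inequalities are equalities. Thus $g(t)=\min_s\{h(s)+\lambda|t-s|\}$.
\end{proof}

We now prove \eqref{eq:slope} by induction on $n$, for all data vectors and locations. Let $k$ range over $\{i-1,i+1\}\cap[n]$. Deleting $i$ leaves one branch $B_k\ni k$ for each such $k$, namely $B_{i-1}=[1:i-1]$ and $B_{i+1}=[i+1:n]$. Regard $B_k$ as a chain in its own right, with data $(y_j)_{j\in B_k}$, and let $h_k$ be its profile at $k$. Step~1 and the induction hypothesis apply to $h_k$. When $n=1$, all sums over $k$ below are empty, so the argument includes the base case.

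\emph{The slope.} Once $\theta_i=t$ is fixed, the branches can be minimized separately:
\[
P(t)=\rho_\tau(y_i-t)+\sum_k\min_s\{h_k(s)+\lambda|t-s|\}.
\]
Fix $t$ and write $x_j:=\one\{y_j\le t\}-\tau$, which is the right derivative of $\rho_\tau(y_j-\cdot)$ at $t$. By Lemma~\ref{lem:clip},
\begin{equation}\label{eq:recursion}
P'(t)=x_i+\sum_k\clip(h_k'(t)).
\end{equation}

\emph{The maxmin.} Choosing $J$ amounts to choosing the sets $J_k=J\cap B_k$ independently, each either empty or a subinterval of $B_k$ containing $k$. Given $J$, the same is true of the sets $I_k=I\cap B_k\subseteq J_k$. Sorting the points and the neighbors of $I$ by branch, we get from \eqref{eq:count} that
\[
N_I(t)-u_{I,J}=\sum_{j\in I}x_j+2\lambda C_{I,J}=x_i+\sum_kw_k,
\qquad
w_k:=\begin{cases}
-\lambda,& J_k=\emptyset,\\
+\lambda,& J_k\ne\emptyset,\ I_k=\emptyset,\\
N_{I_k}(t)-u_{I_k,J_k},& I_k\ne\emptyset,
\end{cases}
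\]
where $u_{I_k,J_k}$ is computed in the chain $B_k$. Each $w_k$ depends only on $(I_k,J_k)$, so the maxmin of the sum is the sum of the maxmins. Separating the three cases and using the induction hypothesis,
\[
\max_{J_k}\min_{I_k}w_k
=\max\Bigl\{-\lambda,\ \min\Bigl\{\lambda,\ \max_{J_k\ne\emptyset}\,\min_{I_k\ne\emptyset}w_k\Bigr\}\Bigr\}
=\clip(h_k'(t)).
\]
Comparison with \eqref{eq:recursion} shows that $P'(t)$ equals the maxmin in \eqref{eq:slope}.

\emph{The minmax.} Replacing $u$ by $l$ exchanges the values $-\lambda$ and $+\lambda$ in $w_k$. The same computation then gives $\min_{J_k}\max_{I_k}w_k=\min\{\lambda,\max\{-\lambda,h_k'(t)\}\}$, which is again $\clip(h_k'(t))$ by \eqref{eq:clip}. This completes the induction and proves Proposition~\ref{prop:slope}.
\end{proof}

\begin{proof}[Proof of Step 3]
By convexity, $P'$ is negative on $(-\infty,a)$, zero on $[a,b)$ and positive on $(b,\infty)$. It is also positive at $b$, because the counts $N_I$ in \eqref{eq:slope} are constant on $[b,b+\varepsilon)$ for some $\varepsilon>0$.

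By Definition~\ref{def:order}, $y_{I,(k)}\le t$ is equivalent to $N_I(t)\ge k$ for every integer $k$, including $k\le0$ and $k>|I|$. Since $N_I(t)$ is an integer, \eqref{eq:slope} gives, for every real $t$,
\begin{align*}
L_i\le t&\iff\text{for every $J$, some $I$ has }N_I(t)\ge l_{I,J}\iff P'(t)\ge0\iff a\le t,\\
U_i\le t&\iff\text{for some $J$, every $I$ has }N_I(t)>u_{I,J}\iff P'(t)>0\iff b\le t.
\end{align*}
Hence $L_i=a$ and $U_i=b$. In particular both are finite, and part (1) is proved.
\end{proof}

\begin{remark}
Iterating \eqref{eq:recursion} along one branch gives a walk with increments $x_j$, reflected at $\pm\lambda$. Explicit sup--inf formulas for paths reflected at two barriers are due to \citet{KLRS} and \citet{BKR}. On a single branch, the maxmin computation in Step~2 is a discrete relative of their formulas.
\end{remark}

\subsection{Proof of Part (2)}

Here we follow the standard submodularity argument \citep{T}, as do \citet{GC}. We claim that for all $\theta,\eta\in\R^n$,
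\begin{equation}\label{eq:submodular}
F(\theta\vee\eta)+F(\theta\wedge\eta)\le F(\theta)+F(\eta).
\end{equation}
The loss terms on the two sides are the same. So are the penalty terms for the pair $(j,j+1)$, unless $\theta-\eta$ has strictly opposite signs at $j$ and $j+1$. In that case $\theta_{j+1}-\eta_j$ and $\eta_{j+1}-\theta_j$ lie between $\theta_{j+1}-\theta_j$ and $\eta_{j+1}-\eta_j$, and the two pairs of numbers have the same sum. Convexity of $|\cdot|$ gives
\[
|\theta_{j+1}-\eta_j|+|\eta_{j+1}-\theta_j|\le|\theta_{j+1}-\theta_j|+|\eta_{j+1}-\eta_j|,
\]
which proves \eqref{eq:submodular}.

If $\theta,\eta\in\cS$, the right side of \eqref{eq:submodular} is $2\min F$, so $\theta\vee\eta$ and $\theta\wedge\eta$ are in $\cS$. By part (1), for each $i$ some solution has $i$-th coordinate $U_i$, and no solution has a larger one. The coordinatewise maximum of these $n$ solutions is therefore a solution equal to $(U_i)_{i\in[n]}$. Taking minima gives $(L_i)_{i\in[n]}\in\cS$ in the same way. \qed

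\subsection{Proof of Part (3)}

Fix $i$. Each of the finitely many quantities $N_I(t)-u^\tau_{I,J}$ is strictly decreasing in $\tau$, so by \eqref{eq:slope} the same holds for $(P^\tau)'(t)$. Since $\eta_i$ minimizes $P^{\tau_2}$,
\[
(P^{\tau_1})'(\eta_i)>(P^{\tau_2})'(\eta_i)\ge0.
\]
The convex function $P^{\tau_1}$ thus has no minimizer to the right of $\eta_i$, and so $\theta_i\le\eta_i$. \qed

\section{Summary}\label{sec:summary}

We proved all three parts of the theorem of \citet{GC}, for every $y\in\R^n$, $\lambda\ge0$ and $\tau\in(0,1)$. One induction shows that the maxmin and the minmax in \eqref{eq:slope} both equal the slope of the profiled objective at every point. The two endpoint formulas record where this slope changes sign, and non-crossing records its monotonicity in $\tau$. The induction relies on the fact that deleting a location separates its neighbors, so it does not recover the results of \citet{CG} for graphs with cycles.

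\end{document}
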